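# Enumeration of uni-singular curves and hypersurfaces via quiver representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the degree of the stratum of plane curves with one singular point, for an infinite class of topological types with arbitrarily many non-linear parameters. The formula holds in every degree. It is an integral over a polyhedral cone built from general representations of a quiver. As an application we find, in every dimension $n\ge2$, a series of Newton-non-degenerate singularities whose degrees grow with a transcendental constant. Hence the degrees are not given by quasi-polynomial formulae in the Newton diagram, even for linear singularities.

## 1 Introduction

### 1.1 Preface

Kerner [Ker06, Ker08] proposed an algorithm for the degrees of the strata of curves and hypersurfaces with one prescribed singular point. It treats non-linear types (those that need a non-linear change of coordinates) one at a time. Small degrees, where the universal polynomials fail, are also treated case by case.

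Two questions remain. Are there formulae for whole families of non-linear types? What kind of function of the Newton diagram is the degree?

We answer the first question for an infinite class of curve singularities. For the second, we show that in every dimension the degree can fail to be a quasi-polynomial, or even to satisfy a linear recurrence.

### 1.2 General settings

We work over $\mathbb C$. Write $\mathbf x^u=x^iy^j$ for $u=(i,j)$, and $[a]_+=\max(a,0)$.

**Definition 1.1.** A topological type $\mathbb S$ of plane curve singularity is *near-toric* if it is represented by a product of factors
$$(x^q+zy^p)^b+\zeta x^iy^j,\qquad pi+qj=bpq+1. \tag{1}$$
Here $p\le q\le 2p$ are coprime positive integers, $b\ge1$, and $z,\zeta\in\mathbb C^*$. Factors with the same $(p,q,z,b)$ have the same monomial $x^iy^j$ and different $\zeta$. At least one factor has $p<q$.

The class contains $A_{k\le5}$, $D_{k\le8}$, $E_6,E_7,E_8,E_{12},E_{13}$. It also contains the Newton-degenerate branches with characteristic $(bp;bq,bq+1)$, where $p<q<2p$. The number of branches is unrestricted. The class does not contain every type: for instance, we do not treat $A_k$ for $k\ge6$.

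Fix such a product, with Newton polyhedron $\Gamma_+$. List the triples $(p,q,z)$ that occur, discarding those that occur in a single factor with $b=1$. Number the remaining triples by $s=1,\dots,r$ and put
$$w_s=(p_s,q_s),\qquad v_s=(-q_s,p_s),\qquad v(\beta)=\sum_s\beta_sv_s\quad(\beta\in\mathbb R^r).$$
Let $N_s$ be the minimum of $w_s$ on $\Gamma_+$. Let $m_{s,b}$ be the number of factors with the $s$-th triple and exponent at least $b$.

**The quiver.** Its vertices are the pairs $\nu=(s,b)$ with $m_{s,b}>0$. Put $w_\nu=w_s$, $v_\nu=v_s$ and $c_\nu=N_s+m_{s,b}$. There are
$$A_{\nu\kappa}=[w_\kappa\cdot v_\nu]_+$$
arrows from $\nu$ to $\kappa$. Arrows increase the slope $q/p$, so there are no oriented cycles. Each $u\in\mathbb Z^2$ therefore determines a dimension vector by the recursion
$$\alpha_\nu(u)=\Big[c_\nu-w_\nu\cdot u+\sum_\kappa A_{\nu\kappa}\alpha_\kappa(u)\Big]_+ . \tag{2}$$

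**The polytopes.** Write $e\hookrightarrow\alpha$ if a general representation of dimension $\alpha$ has a subrepresentation of dimension $e$. This is decided by Schofield's numerical recursion (§2.2). Put $\bar e_s=\sum_b e_{(s,b)}$ and
$$P_u=\operatorname{conv}\{\bar e:\ e\hookrightarrow\alpha(u)\}\subset\mathbb R^r.$$

**The cone.** For a convex polygon $\Pi\subset\{i,j\ge0,\ i+j\le d\}$, put
$$\mathcal A=\{u\in\mathbb Z^2:\ u+v(P_u)\subset\Pi\},\qquad
\mathcal C=\Big\{(t,\beta)\in\mathbb R_{\ge0}^{\mathcal A}\times\mathbb R^r:\ \beta\in\sum_u t_uP_u\Big\}.$$
The last sum is a Minkowski sum. On the rational polyhedral cone $\mathcal C$ we use the linear forms
$$|t|=\sum_u t_u,\qquad (I,J)=\sum_u t_uu+v(\beta),\qquad L=d|t|-I-J.$$

### 1.3 Motivation and main results

The closest earlier work is the following.

- Aluffi [Alu] enumerated cuspidal hypersurfaces. Russell [Rus] used Hilbert schemes to count plane curves with particular singularities.
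- Kazarian [Kaz] computed Thom polynomials in low codimension, using the classification of singularities. Li and Tzeng [LT] proved that universal polynomials exist for all curve singularities.
- Kerner [Ker06, Ker08] gave explicit formulae for linear curve singularities and degeneration algorithms for other types. He suggested that in small degrees there is probably no general formula, even for a fixed type [Ker06, Introduction].
- Basu and Mukherjee [BM] obtained formulae up to total codimension 8.

Let $\Sigma_{\mathbb S}(d)$ be the closure of the set of irreducible plane curves of degree $d$ with a point of type $\mathbb S$. Let $\sigma$ be the symmetry factor defined in §2.1. It equals $1$ for a unibranch singularity.

**Theorem 1.2.** *Let $\mathbb S$ be near-toric, and let $d$ be any degree for which $\Sigma_{\mathbb S}(d)$ is non-empty. Take $\Pi=\Gamma_+\cap\{i+j\le d\}$. Then $\Sigma_{\mathbb S}(d)$ is irreducible of dimension $|\mathcal A|+r+2$, its general member has exactly one singular point, and*
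$$\deg\Sigma_{\mathbb S}(d)=\frac1{2\sigma}\int_{\mathcal C}(J-I)(J-L)(I-L)\,e^{-|t|}\,dt\,d\beta. \tag{3}$$

Proposition 3.1 also gives the full Thom polynomial of $\mathbb S$, and hence the corresponding count in sufficiently ample linear systems on any surface.

For a Newton diagram $\mathbb D$ in $n$ variables, let $\Sigma_{\mathbb D}$ be the stratum of hypersurfaces of degree $d$ in $\mathbb P^n$ defined in [Ker08]. For large $d$ its degree is a polynomial $a(\mathbb D)d^n+\cdots$.

**Theorem 1.3.**

*(i) Let $\mathbb D_m$ be the diagram of*
$$y^{7m}+x^{2m}y^{4m}+x^{3m}y^{3m}+x^{5m}y^{2m}+x^{10m}.$$
*Then*
$$\lim_{m\to\infty}\frac{a(\mathbb D_m)}{m^{13}}=\frac{2401}{1296}\,\big(18693-142\pi^2\big).$$

*(ii) Let $n\ge3$ and $K\ge6$. In the variables $y,x,x_3,\dots,x_n$, let $\mathbb D_m$ be the diagram generated by all monomials of degree $Km+1$ and the monomials $y^jx^ix_3^l$ with*
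$$i+j+l=Km,\qquad i+j\ge3m,\qquad 3i+2j\ge8m,\qquad l+2j\ge2m. \tag{4}$$
*For all but finitely many integers $K$, the sequence $a(\mathbb D_m)/m^{n^2+9n-12}$ converges to a transcendental number.*

The types in (ii) are linear in the sense of [Ker08], since only the tangent cone is constrained.

**Corollary 1.4.** *For these series, $\sum_m a(\mathbb D_m)T^m$ has the unit circle as a natural boundary. In particular, $a(\mathbb D_m)$ is not eventually a quasi-polynomial, and it satisfies no linear recurrence with polynomial coefficients.*

### 1.4 Description of the method

Fix the singular point, a tangent line, and the parameters $z=(z_1,\dots,z_r)$. The equations of the curves then form a linear space $V_z$. The difficulty is to control the limits of $V_z$ when $z$ leaves the torus. We use a basis of $V_z$ that stays independent in every such limit. The family then extends to a sum of line bundles on a toric variety, and no residual contributions occur.

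The basis is a form of the generic basis of an acyclic cluster algebra [CC, Dup, GLS]. The link between cluster algebras and blow-ups of toric varieties is due to Gross, Hacking and Keel [GHK]. The polytopes of subrepresentations were studied in [BKT, Fei]. Independence in all limits is the *valuative independence* that [CMMM] established for theta functions. We include a direct proof of the version we need.

Integrating the Weyl polynomial follows Kazarnovskii and Brion [Bri]. Zeta values arising from infinitely many toric blow-ups appeared, in another setting, in [BKK].

### 1.5 The simplest examples

Triangulating $\mathcal C$ turns (3) into a finite sum. Suppose linear forms $U,V,W$ take the values $U_k,V_k,W_k$ on the generators of a simplicial cone, each generator having $|t|=1$. The integral of $UVWe^{-|t|}$ over this cone is the absolute determinant of the generators times
$$\textstyle\sum U_k\sum V_k\sum W_k+\sum U_kV_k\sum W_k+\sum U_kW_k\sum V_k+\sum V_kW_k\sum U_k+2\sum U_kV_kW_k .$$

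**Quartics with an $A_5$ point.** Here $r=1$, $w=(1,2)$, $c=6$ and $P_u=[0,\alpha(u)]$. The set $\mathcal A$ consists of:

- $(4,0)$, with $\alpha=2$;
- $(3,1)$, with $\alpha=1$;
- $(2,2),(0,3),(1,3),(0,4)$, with $\alpha=0$.

Formula (3) gives $504$. The universal polynomial $18(35d^2-190d+239)$ gives $702$. The difference is the number of unions of a cubic and a flex line through nine points, namely $9+9\cdot9+36\cdot3=198$.

**Leading coefficients.** For $A_4,A_5,D_7$, formulae (8) and (9) below give the known values $180,630,720$. For $D_8$ and $E_{12}$ they give $2655$ and $3978$, whereas the arXiv version of [Ker06] lists $4050$ and $5304$. For $E_{12}$ the ratio can be checked directly. With the point and tangent fixed, the stratum is a cone over a twisted cubic, so it has degree $3$. The multidegree listed there gives $4$.

### 1.6 Organization of material

In §2 we write down the defining conditions and construct the basis. The theorems are proved in §3. Appendix A computes the convex set responsible for $\pi^2$.

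## 2 Some definitions and auxiliary results

### 2.1 On the defining conditions

Fix a product of factors (1). Take the shortest sequence of toric blow-ups that produces a divisor $E_w$ for every edge normal $w$ of the Newton diagram. Since $1\le q/p\le2$, the centres are the origin, the infinitely near point in the direction $y=0$, and satellite points. Thus the modification depends only on a flag, that is, a point and a line through it.

Put $Y_s=z_s\mathbf x^{v_s}$, and $Y_\nu=Y_s$ for $\nu=(s,b)$. The $s$-th *marked point* is the point $1+Y_s=0$ of $E_{w_s}$. Local coordinates there are $1+Y_s$ and a Laurent monomial $\eta$ of $w_s$-weight one. A factor (1) through this point has strict transform
$$(1+Y_s)^b+\zeta\eta\cdot(\text{unit})=0.$$

Blow up the marked point, and then repeatedly the point over it on the strict transform of $E_{w_s}$. The $b$-th of these points has multiplicity $m_{s,b}$, and we continue while this is positive. We obtain a weighted cluster $K_z$ of infinitely near points. It *resolves* the germ: the germ has the assigned multiplicities, and its strict transform meets the exceptional divisor transversally at smooth points.

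Call a labelled cluster *admissible* if it has the same order, proximities and multiplicities as $K_z$. Such a cluster amounts to a flag and $r$ distinct free points on the prescribed divisors. A germ has type $\mathbb S$ exactly when some admissible cluster resolves it [Cas, Chapters 3–4]. We define $\sigma$ as the number of admissible clusters resolving a given germ of type $\mathbb S$.

**Lemma 2.1.** *A polynomial $f$ passes through $K_z$ with the assigned virtual multiplicities if and only if its support lies in $\Gamma_+$ and the following holds.*

**(D)** *For every weight $w$ and every $k$, the $w$-homogeneous part of $f$ of degree $k$ is divisible, as a Laurent polynomial, by*
$$\prod_{w_\nu=w}(1+Y_\nu)^{[c_\nu-k]_+}.$$

*Proof.* Passing through $K_z$ means having at least the order of the model germ along each exceptional divisor. The toric divisors give the support condition.

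The $b$-th divisor over the $s$-th marked point is the monomial valuation with $\operatorname{ord}\eta=b$ and $\operatorname{ord}(1+Y_s)=1$. The required order is $bN_s+\sum_{h\le b}m_{s,h}$. So the part of degree $N_s+k$ must vanish at $Y_s=-1$ to order at least $\sum_{h\le b}(m_{s,h}-k)$, for every $b\geq 0$. Since $m_{s,h}$ is non-increasing in $h$, the largest of these bounds is $\sum_h[m_{s,h}-k]_+$. ∎

From here to the end of §3.1 the data may be arbitrary: primitive vectors $w_s=(p_s,q_s)$ with $p_s\ge0$, $q_s>0$, and integers $c_\nu$. Let $V_z$ be the space of polynomials supported in $\Pi$ that satisfy (D).

### 2.2 On general representations

The Euler form of the quiver is
$$\langle e,f\rangle=\sum e_\nu f_\nu-\sum A_{\nu\kappa}e_\nu f_\kappa .$$
It is non-degenerate and computes $\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$. We use the following facts about quivers without oriented cycles.

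- **Schofield** [Sch, Theorems 3.3 and 5.4]. We have $e\hookrightarrow e+f$ if and only if $\operatorname{Ext}^1(E,F)=0$ for some representations of dimensions $e,f$. This holds if and only if $\langle e',f\rangle\ge0$ for all $e'\hookrightarrow e$. Also, the pairs consisting of a representation and a subrepresentation of given dimensions form an irreducible variety.
- **Auslander–Reiten** [ASS]. We have $\operatorname{Ext}^1(F,G)\cong\operatorname{Hom}(\tau^{-1}G,F)^*$, and $\tau^{-1}$ kills injectives. If $T$ has no projective summand, then $\tau^{-1}\tau T\cong T$ and $\langle e,\dim\tau T\rangle=-\langle\dim T,e\rangle$.

Let $M_u$ be a general representation of dimension $\alpha(u)$. For $\omega\in\mathbb R^r$ and a representation $N$ of dimension $e$, put $\omega(N)=\omega\cdot\bar e$. Since
$$\omega(N\cap N')+\omega(N+N')=\omega(N)+\omega(N'),$$
there is a smallest subrepresentation of $M_u$ on which $\omega$ is maximal. Denote its dimension vector by $e_\omega(u)$.

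**Lemma 2.2.** *For every $\omega$, the map $u\mapsto u^*=u+v(\bar e_\omega(u))$ is injective.*

*Proof.* Let $\mathcal T$ be the class of representations all of whose non-zero quotients have $\omega>0$. Let $\mathcal F$ be the class of those all of whose subrepresentations have $\omega\le0$. Then $\operatorname{Hom}(\mathcal T,\mathcal F)=0$.

The smallest maximizing subrepresentation $T\subset M_u$ lies in $\mathcal T$, and $F=M_u/T$ lies in $\mathcal F$. Let $e,f$ be their dimension vectors. Schofield's theorem gives $\langle e,f\rangle\ge0$, while $\operatorname{Hom}(T,F)=0$ gives the opposite inequality. Hence $\langle e,f\rangle=0$.

Let $1_\nu$ be the unit vector at $\nu$. By (2),
$$\langle 1_\nu,\alpha\rangle=c_\nu-w_\nu\cdot u+h_\nu,\qquad h_\nu\ge0,\quad h_\nu\alpha_\nu=0.$$
Also $w_\nu\cdot v(\bar e)=\langle1_\nu,e\rangle-\langle e,1_\nu\rangle$. Therefore
$$c_\nu-w_\nu\cdot u^*=\langle1_\nu,f\rangle+\langle e,1_\nu\rangle-h_\nu. \tag{5}$$

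Suppose $u'$ has the same image as $u$, and mark its data by primes. The right sides of (5) then agree for $u$ and $u'$.

Add a vertex $\infty$, with one arrow to it from each old vertex, and extend the representations and $\omega$ by zero. Now $T$ and $T'$ have no projective summands. Put $h_\infty=\sum e'_\nu$ and $h'_\infty=\sum e_\nu$. The right sides of (5) then also agree at $\infty$.

Let $I_\nu$ be the indecomposable injectives, and put
$$G=\tau T\oplus\bigoplus_\nu I_\nu^{h_\nu},\qquad g=\dim G.$$
Then
$$\langle1_\nu,g\rangle=h_\nu-\langle e,1_\nu\rangle. \tag{6}$$
So the right side of (5) is $\langle1_\nu,f-g\rangle$, and we obtain
$$f+g'=f'+g,\qquad \langle f,g\rangle=\langle f',g'\rangle=0.$$

Let $\mathcal G$ be the class of $N$ with $\tau^{-1}N\in\mathcal T$. It contains $G$ and $G'$, and $\operatorname{Ext}^1(\mathcal F,\mathcal G)=0$.

Membership in $\mathcal F$ is an open condition, because Grassmannians are proper. The same holds for $\mathcal G$. Indeed, the standard injective resolution presents $\tau^{-1}N$ as the cokernel of a map between fixed projectives that depends algebraically on $N$. Having a non-zero quotient with $\omega\le0$ is therefore a closed condition.

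Take a general $N$ of dimension $f+g'$. Since $\operatorname{Ext}^1(F,G')=0$, the irreducible variety of pairs with a subrepresentation of dimension $f$ dominates the space of such $N$. The pair $F\subset F\oplus G'$ satisfies our open conditions. Hence $N$ has a subrepresentation $F_1\in\mathcal F$ of dimension $f$ with $N/F_1\in\mathcal G$. Likewise it has $F_1'\in\mathcal F$ of dimension $f'$ with $N/F_1'\in\mathcal G$.

Now $\operatorname{Ext}^1(F_1,N/F_1')=0$ and $\langle f,g\rangle=0$, so $\operatorname{Hom}(F_1,N/F_1')=0$. Thus $F_1\subset F_1'$, and by symmetry they are equal. It follows that $g=g'$.

Finally, (6) and $h_\nu e_\nu=0$ give
$$e_\nu=\Big[\sum_\kappa A_{\kappa\nu}e_\kappa-\langle1_\nu,g\rangle\Big]_+ .$$
This determines $e$ from $g$ recursively. So $e=e'$, and $u=u'$. ∎

### 2.3 On the basis

Let $\operatorname{Gr}_e(M)$ be the variety of subrepresentations of $M$ of dimension $e$, and let $\chi$ be the Euler characteristic. Put
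$$\theta_u=\mathbf x^u\sum_e\chi\big(\operatorname{Gr}_e(M_u)\big)\,z^{\bar e}\,\mathbf x^{v(\bar e)}.$$
Let $\operatorname{in}_\omega\theta_u$ be the part of this sum where $\omega\cdot\bar e$ attains its maximum over $P_u$.

**Proposition 2.3.** *Let $z\in(\mathbb C^*)^r$.*

*(a) For every $\omega$, the Laurent polynomials $\operatorname{in}_\omega\theta_u$, $u\in\mathbb Z^2$, are linearly independent.*

*(b) The $\theta_u$ form a basis of the space of Laurent polynomials satisfying (D).*

*(c) The $\theta_u$ with $u\in\mathcal A$ form a basis of $V_z$.*

*Proof.* (a) Every maximizing subrepresentation contains the smallest one, and every $v_s$ has negative first coordinate. So $\operatorname{in}_\omega\theta_u$ has a unique term of highest degree in $x$, namely $z^{\bar e_\omega(u)}\mathbf x^{u^*}$. These exponents are distinct by Lemma 2.2.

(b) Independence is the case $\omega=0$ of (a). The rest of the argument works for any representations of dimensions $\alpha(u)$.

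We first check (D), by the fibration argument used for mutations in [DWZ]. Fix $w$. There are no arrows between vertices of weight $w$. Fix compatible subspaces, of dimensions $e_\kappa$, at all other vertices. This fixes the degree $k=w\cdot(u+v(\bar e))$.

At a vertex $\nu$ of weight $w$, the subspace must contain the sum $U$ of the incoming images. It must also lie in the intersection $U'$ of the outgoing preimages. If $U\not\subset U'$, there is no contribution. Otherwise the choices at $\nu$ contribute the factor
$$Y_\nu^{\dim U}(1+Y_\nu)^{\dim U'-\dim U}.$$
By (2),
$$\dim U'-\dim U\ \ge\ \alpha_\nu-\sum_\kappa A_{\nu\kappa}(\alpha_\kappa-e_\kappa)-\sum_\kappa A_{\kappa\nu}e_\kappa\ \ge\ c_\nu-k.$$
The choices at different vertices of weight $w$ are independent. Additivity of $\chi$ now gives (D).

We prove spanning by induction on the number of distinct weights. With no weights, the $\theta_u$ are the monomials. Otherwise let $w$ have the largest slope. Its vertices are sinks, and $w\cdot v_s>0$ whenever $w_s\ne w$. Hence the lowest $w$-homogeneous part of $\theta_u$ is
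$$\mathbf x^u\prod_{w_\nu=w}(1+Y_\nu)^{[c_\nu-w\cdot u]_+}.$$
If $f$ satisfies (D), we can therefore remove its lowest part by subtracting a combination of the $\theta_u$. After finitely many steps, the $w$-order of $f$ is at least $c=\max_{w_\nu=w}c_\nu$.

By induction, $f$ is a combination of the elements $\theta'_u$ for the quiver with these sinks deleted. The lowest $w$-homogeneous part of $\theta'_u$ is $\mathbf x^u$, so only indices with $w\cdot u\ge c$ occur. For these, $\alpha(u)$ vanishes at the deleted vertices, and we may take $\theta'_u=\theta_u$.

(c) Let $\varphi$ be a linear form on $\mathbb R^2$, and apply (a) with $\omega=\varphi\circ v$. The maximum of $\varphi$ on the support of a combination of the $\theta_u$ equals its maximum on the union of the corresponding polygons $u+v(P_u)$. Apply this to the inequalities defining $\Pi$. ∎

## 3 Enumeration

### 3.1 The lifted variety and its class

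We let $G=GL_n$ act on a space $R$ containing all the $V_z$.

- For $n=2$, let $R$ be the polynomials in $y,x$ of degree at most $d$, and put $\mu=(J,I)$.
- For $n\ge3$, let $R$ be the forms of degree $d$ in $y,x,x_3,\dots,x_n$. We homogenize using $x_3$, and put $\mu=(J,I,L,0,\dots,0)$.

Put $k=\min(n,3)$. Let $P\subset G$ stabilize the flag spanned successively by the first $k$ variables. Let $\xi_1,\dots,\xi_n$ be the torus weights of the variables, and let $\lambda$ be the weight of scalar multiplication on $R$. Write $\operatorname{eu}(R)$ for the product of all weights of $R$. Put
$$W_n(\mu)=\prod_{i\le k}\ \prod_{i<j\le n}\frac{\mu_i-\mu_j}{j-i}.$$

Let $Z\subset R$ be the closure of $\bigcup_zV_z$.

**Proposition 3.1.** *Suppose that $Z$ is $P$-stable, that a general point of $Z$ lies in $V_z$ for exactly $\sigma_1$ values of $z$, and that $G\times_PZ\to GZ$ is generically finite of degree $\sigma_2$. Put $\sigma=\sigma_1\sigma_2$. Then the equivariant class and the degree of the cone $GZ$ are given by*
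$$\frac{[GZ]}{\operatorname{eu}(R)}=\frac1\sigma\sum_{g\in S_n/S_{n-k}}g\left(\frac{\int_{\mathcal C}e^{-\lambda|t|-\xi\cdot\mu}\,dt\,d\beta}{\prod_{i\le k,\ j>i}(\xi_j-\xi_i)}\right), \tag{7}$$
$$\deg GZ=\frac1\sigma\int_{\mathcal C}W_n(\mu)\,e^{-|t|}\,dt\,d\beta. \tag{8}$$
*In (7), $g$ permutes the $\xi_i$, and the integral is taken for $\lambda>0$ and small $\xi$.*

*Proof.* Let $X$ be a smooth projective toric compactification of $(\mathbb C^*)^r$ on which each $P_u$, $u\in\mathcal A$, defines a globally generated line bundle $\mathcal L_u$. Then $\theta_u$ extends to a map $\mathcal L_u^{-1}\to R\otimes\mathcal O_X$.

Every point of $X$ is the limit of $z\cdot\rho^\omega$ as $\rho\to\infty$, for some $z$ in the torus and $\omega\in\mathbb Z^r$. At that point the image of $\mathcal L_u^{-1}$ is spanned by $\operatorname{in}_\omega\theta_u$. By Proposition 2.3,
$$\bigoplus_{u\in\mathcal A}\mathcal L_u^{-1}\ \subset\ R\otimes\mathcal O_X$$
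is a subbundle extending the family $V_z$. Its projectivization $\widetilde Z$ maps onto $\mathbb P(Z)$ with degree $\sigma_1$.

Consequently
$$\bigoplus_{h\ge0}H^0(\widetilde Z,\mathcal O(h))=\bigoplus_{t\in\mathbb Z_{\ge0}^{\mathcal A}}H^0\Big(X,\bigotimes_u\mathcal L_u^{t_u}\Big)$$
is a finite module of rank $\sigma_1$ over the coordinate ring of $Z$. It has a basis indexed by the lattice points of $\mathcal C$, and the element $(t,\beta)$ has weight $-\lambda|t|-\xi\cdot\mu$.

The leading term of the character of such a module is $\sigma_1[Z]/\operatorname{eu}(R)$ [MS, Chapter 8]. The leading term of the lattice sum is the corresponding integral. Thus
$$\frac{\sigma_1[Z]}{\operatorname{eu}(R)}=\int_{\mathcal C}e^{-\lambda|t|-\xi\cdot\mu}\,dt\,d\beta .$$
Localization on $G/P$ gives (7).

For the degree, put $\lambda=1$ and let $\xi\to0$. By the same localization formula, the symmetrization of $e^{-\xi\cdot\mu}/\prod(\xi_j-\xi_i)$ tends to the volume polynomial of $G/P$. This is the top-degree part $W_n(\mu)$ of Weyl's dimension formula, which proves (8). ∎

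Now let $\mathcal X$ be a subvariety of the space of jets of functions in $n$ variables, invariant under coordinate changes and multiplication by units. Let it have codimension $c$ and degree $\delta$. Its equivariant class is its Thom polynomial, and has the form $\delta\lambda^c+(\text{lower powers of }\lambda)$.

For large $d$, the class of the corresponding locus of pairs (point, hypersurface) is obtained by substituting $F+dH$ for $\lambda$ and the Chern roots of $T^*\mathbb P^n$ for $\xi$. Here $H$ and $F$ are the hyperplane classes of $\mathbb P^n$ and of the space of hypersurfaces. The degree of the stratum is the coefficient of $H^nF^{c-n}$. Its leading coefficient in $d$ is therefore
$$a=\binom cn\delta. \tag{9}$$

### 3.2 Plane curves of any degree

*Proof of Theorem 1.2.* The admissible clusters in $\mathbb P^2$ form an irreducible variety of dimension $r+3$. Let $\mathcal U$ be the open subset where no marked point lies on the strict transform of the line of the flag. Every cluster in $\mathcal U$ is projectively equivalent to some $K_z$.

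By Lemma 2.1 and Proposition 2.3, the pairs consisting of a cluster in $\mathcal U$ and a curve of degree $d$ through it form a projective bundle $\mathcal I$. Its dimension is $|\mathcal A|+r+2$.

Let $C$ be an irreducible curve of degree $d$ with a point resolved by an admissible cluster $K$, not necessarily in $\mathcal U$. Note that $d\ge3$. Let $S$ be the blow-up of $K$, and let $\widetilde C$ be the strict transform.

The form $dx\wedge dy/xy$ has a pole along every toric divisor, and every centre of blow-up lies on one of these. Hence the form has no zeros on $S$. It has a pole along the line at infinity and none along $\widetilde C$. Therefore $-K_S\cdot\widetilde C\ge d$, and
$$\deg\mathcal O_{\widetilde C}(\widetilde C)=2p_a(\widetilde C)-2-K_S\cdot\widetilde C\ \ge\ 2p_a(\widetilde C)+1.$$
This line bundle on the integral curve $\widetilde C$ is globally generated and has $H^1=0$. Since $H^1(\mathcal O_S)=0$, the same holds for $\mathcal O_S(\widetilde C)$.

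By cohomology and base change, $C$ deforms together with $K$. So $(K,C)$ lies in the closure of $\mathcal I$. Being irreducible and being resolved by the cluster are open conditions. Thus $\Sigma_{\mathbb S}(d)$ is the closure of the image of $\mathcal I$, and is irreducible. By Bertini's theorem, its general member has no other singular point. Hence $\mathcal I\to\Sigma_{\mathbb S}(d)$ is generically finite of degree $\sigma$.

The stabilizer of a flag permutes the admissible clusters with that flag, so $Z$ is $P$-stable. A cluster is a flag together with a value of $z$, so $\sigma_1\sigma_2=\sigma$. Formula (3) is now (8) with $n=3$. ∎

**Remark 3.2.** For $n=2$ and large $d$, formula (7) is the Thom polynomial of $\mathbb S$. For $n\ge3$, it enumerates hypersurfaces with a point whose tangent cone is a cone over a curve of $\Sigma_{\mathbb S}(d)$. When $n=3$, these are superisolated surface singularities.

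### 3.3 The two series

We prove Theorem 1.3. Take $r=2$ and $w_1=(1,1)$. For each $s$ take two vertices, both with the same constant $c_s$. The remaining data are below, with $d_0$ playing the role of $d$ in §3.1.

| Case | $w_2$ | $c_1$ | $c_2$ | $d_0$ |
|---|---|---|---|---|
| (i) | $(1,2)$ | $7m$ | $10m$ | $10m$ |
| (ii) | $(0,1)$ | $4m$ | $m$ | $Km$ |

The functions $\ell_s(u)=w_s\cdot u-c_s$ are unimodular coordinates on $\mathbb Z^2$. Put
$$\Pi=\{i,j\ge0,\ \ i+j\le d_0,\ \ \ell_1\ge-m,\ \ \ell_2\ge-m\}.$$

**Identification of the strata.** In case (i), the type is that of
$$(x^{2m}+y^{3m})(x^m+y^m)(y^m+x^{2m})(y^{2m}+x^{5m}).$$
It is near-toric. For each of the weights $(1,1)$ and $(1,2)$, take $m$ factors with $b=2$ and a common $z$, and $m$ factors with $b=1$ and general $z$. This gives the data in the table, with $\sigma=1$. Conversely, a germ resolved by $K_z$ has the diagram $\mathbb D_m$ in the coordinates $x+z_1y$ and $x^2+z_2y$.

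Monomials of degree greater than $d_0$ are unconstrained. So $GZ$ is the variety of jets defining $\Sigma_{\mathbb D_m}$.

In case (ii), put $x'=x+z_1y$ and $x_3'=x+z_2x_3$.

- The conditions for $w_1$ select the monomials $y^jx'^ix_3^l$ with $i+j\ge3m$ and $3i+2j\ge8m$. Their span is unchanged if $x_3$ is replaced by $x_3'$.
- The conditions for $w_2$ select the monomials $y^jx^ix_3'^{\,l}$ with $l+2j\ge2m$. Their span is unchanged if $x$ is replaced by $x'$.

Thus $V_z$ is spanned by the monomials (4) in $y,x',x_3'$. It depends only on the flag, on $x'$ up to a scalar, and on $x_3'$ modulo $y$ up to a scalar. Hence $Z$ is $P$-stable, and $GZ$ is the variety of tangent cones defining $\Sigma_{\mathbb D_m}$.

For $m\ge2$, Bertini's theorem shows that a general member of $V_z$ is a plane curve with exactly two singular points, of multiplicities $3m$ and $m$. It therefore determines its three-dimensional space of variables. The line joining the two points is $y=0$, and the only multiple tangent at the first point is $x'=0$. These data recover the flag and $z$, so again $\sigma=1$.

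In both cases we need the asymptotics of $\delta_m=\deg GZ$.

**The polygons.** The quiver has two sources and two sinks, with one arrow from each source to each sink. By (2),
$$\alpha(u)=(a_1,a_1,a_2,a_2),\qquad a_2=[-\ell_2(u)]_+,\quad a_1=[2a_2-\ell_1(u)]_+ .$$
Substitute
$$\hat u=u+2a_2v_2,\qquad \gamma=(\beta_1,\,2a_2-\beta_2).$$
The map $u\mapsto\hat u$ is a bijection of $\mathbb Z^2$, and
$$a_s=[-\ell_s(\hat u)]_+,\qquad u+v(\beta)=\hat u+\gamma_1v_1-\gamma_2v_2 .$$
By Lemma A.1, $P_u$ becomes a polygon $2N(a)$. Here $N(a)$ contains $0$, $(a_1,0)$ and $(0,a_2)$, and lies in $[0,a_1]\times[0,a_2]$.

Each inequality of $\Pi$ can therefore be tested at these three points. It follows that $u\in\mathcal A$ exactly when $\hat u\in m\Omega$, where $\Omega$ is the following polygon in the positive quadrant.

- In case (i), it is given by $6\le i+j\le10$, $\ i+2j\ge9$, $\ 3i+2j\ge14$ and $2i+5j\ge20$.
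- In case (ii), it is the polygon (4) with $m=1$.

Rescale to $m=1$. In both cases $\Omega$ contains the whole square $-1\le\ell_1,\ell_2\le0$. Over this square the polygons $2N(a)$ integrate, in the sense of Minkowski sums, to $2\mathcal K$, where
$$\mathcal K=\int_{[0,1]^2}N(a)\,da .$$
Over the strips where only one $a_s$ is positive they integrate to segments, of lengths $\Lambda_s$:
$$\text{(i)}\quad \Lambda_1=\int_0^12a(4-4a)\,da=\tfrac43,\qquad \Lambda_2=\int_0^12a(3-3a)\,da=1;$$
$$\text{(ii)}\quad \Lambda_1=\int_0^12a(3-3a)\,da=1,\qquad \Lambda_2=\int_0^12a(K-4-2a)\,da=K-\tfrac{16}3 .$$
Taking Riemann sums of support functions, we see that $m^{-3}\sum_{u\in\mathcal A}2N(a)$ converges to
$$\mathcal R=[0,\Lambda_1]\times[0,\Lambda_2]+2\mathcal K .$$
This is the rectangle $[0,\Lambda_1+1]\times[0,\Lambda_2+1]$ with its upper right unit square replaced by $\Lambda+2\mathcal K$.

**The limit of the integral.** Put $D=2+\deg W_n$. The function
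$$\Phi(t)=\int_{\sum t_uP_u}W_n(\mu)\,d\beta$$
is a homogeneous polynomial of degree $D$ for $t\ge0$, by Minkowski polynomiality [PK]. All the points $u$, the polygons $P_u$, and $d_0$ have size $O(m)$. So the polarization of $\Phi$ has coefficients $O(m^D)$.

The integral of $t_{u_1}\cdots t_{u_D}e^{-|t|}$ equals $1$ when the indices are distinct, and is at most $D!$ otherwise. Since $|\mathcal A|=O(m^2)$, only $O(m^{2D-2})$ tuples have a repetition. By (8),
$$\delta_m=\Phi(1,\dots,1)+O(m^{3D-2}).$$
Therefore
$$\lim_{m\to\infty}\frac{\delta_m}{m^{3D}}=\int_{\mathcal R}W_n(\mu)\,d\gamma,\qquad (I,J)=\int_\Omega(i,j)\,di\,dj+\gamma_1v_1-\gamma_2v_2 . \tag{10}$$
In case (ii), $L=K\operatorname{area}(\Omega)-I-J$.

Lemma A.2 gives
$$\operatorname{area}(2\mathcal K)=\frac{30-\pi^2}{27},\qquad \int_{2\mathcal K}\gamma_1=\int_{2\mathcal K}\gamma_2=\frac{99-5\pi^2}{162}. \tag{11}$$

**Case (i).** Here $D=3$. The region below $\Omega$ has vertices
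$$(0,0),\ (10,0),\ (5,2),\ (3,3),\ (2,4),\ (0,7).$$
Its area is $49/2$, and the integral of $i-j$ over it is $149/6$. So the integrand in (10) is
$$J-I=\tfrac{149}6+2\gamma_1-3\gamma_2 .$$
Its integral over $[0,\frac73]\times[0,2]$ is $1015/9$. Its integral over the upper right unit square is $24$, and its value at $\Lambda$ is $49/2$. Hence
$$\lim\frac{\delta_m}{m^9}=\frac{1015}9-24+\frac{49}2\cdot\frac{30-\pi^2}{27}-\frac{99-5\pi^2}{162}=\frac{18693-142\pi^2}{162}.$$
The codimension in the jet space is $c\sim\frac{49}2m^2$. Formula (9) now gives (i).

**Case (ii).** Here $D=3n-4$ and $c\sim(Km)^n/n!$. By (9), it suffices to prove that the integral (10) is transcendental.

The part of $\mathcal R$ outside $\Lambda+2\mathcal K$ is a union of rational rectangles, and contributes a rational number. The integral over $\Lambda+2\mathcal K$ is a polynomial $\Psi(K)$. We compute its leading coefficient.

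The polygon $\Omega$ is the triangle $i+j\le K$ with two corners removed. The first has vertices $(0,0),(3,0),(2,1),(0,4)$ and area $11/2$. The second has vertices $(K-2,0),(K,0),(K-1,1)$ and area $1$. Consequently
$$\int_\Omega(j-i)=K-\tfrac{10}3,\qquad \int_\Omega(i-l)=\tfrac92K+O(1).$$
At the point $\Lambda+\gamma$, with $\gamma\in2\mathcal K$, we obtain
$$J-I=4+2\gamma_1-\gamma_2 .$$
Both $I-L$ and $J-L$ equal $\frac{13}2K+O(1)$, and each of $I,J,L$ equals $\frac16K^3+O(K)$.

The polynomial $W_n$ is a non-zero rational multiple of $(IJL)^{n-3}(J-I)(J-L)(I-L)$. So the leading coefficient of $\Psi$ is a non-zero rational multiple of
$$\int_{2\mathcal K}(4+2\gamma_1-\gamma_2)\,d\gamma=\frac{819-29\pi^2}{162},$$
which is transcendental. A polynomial with algebraic values at infinitely many integers has algebraic coefficients. Hence $\Psi(K)$ is transcendental for all but finitely many $K$. ∎

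*Proof of Corollary 1.4.* The series has integer coefficients and radius of convergence $1$. By Carlson's theorem [Car], it is either rational or has the unit circle as a natural boundary.

Write $a(\mathbb D_m)\sim Cm^h$. The series multiplied by $(1-T)^{h+1}$ tends to $h!\,C$ as $T\to1^-$. A rational series with integer coefficients is defined over $\mathbb Q$, so in the rational case $C$ would be rational. This contradicts Theorem 1.3.

Finally, a linear recurrence with polynomial coefficients would allow the series only finitely many singularities. ∎

## Appendix A. The limit polygon

Put $\Delta(a)=\operatorname{conv}\{0,(a_1,0),(0,a_2)\}$. Call the vectors $(k,k+1)$ and $(k+1,k)$, $k\ge0$, *roots*. Two consecutive members of either sequence are *adjacent*. Every non-negative integer vector off the diagonal is a non-negative integer combination of two adjacent roots.

Define $N(a)=\Delta(a)$ when $a_1=a_2$. For adjacent roots $\rho,\rho'$ and real $g,h\ge0$, define
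$$N(g\rho+h\rho')=g\Delta(\rho)+h\Delta(\rho').$$

**Lemma A.1.** *For the quiver of §3.3, the polygon $P_u$ equals $2N(a)$ in the coordinates $\gamma$.*

*Proof.* A representation of this quiver is a $\mathbb Z/2$-graded Kronecker module, with one arrow of degree $0$ and one of degree $1$. The vector $\bar e$ is its ungraded dimension.

We use the classical description of Kronecker modules. The indecomposable module of root dimension $\rho$ is a string module, so it can be graded. Its submodules satisfy $\beta_2\rho_1\ge\beta_1\rho_2$. The zero submodule, the part at the sink, and the whole module are graded. Its polygon is therefore $\Delta(\rho)$, in the coordinates $(\beta_1,\rho_2-\beta_2)$.

Let $a=g\rho+h\rho'$. Take $g$ and $h$ copies of the two modules, together with their shifts of grading. The sum has dimension $(a_1,a_1,a_2,a_2)$. It has no self-extensions because the roots are adjacent, so it is the general representation. The polygon of a direct sum is the Minkowski sum of the polygons, which proves the claim off the diagonal.

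If $a_1=a_2$, an arrow of the general module is invertible. Then $\beta_2\ge\beta_1$ for every submodule, and the polygon is $2\Delta(a)$. ∎

**Lemma A.2.** *The set $\mathcal K$ has area $(30-\pi^2)/108$, and*
$$\int_{\mathcal K}\gamma_1=\int_{\mathcal K}\gamma_2=\frac{99-5\pi^2}{1296}.$$

*Proof.* The set $\mathcal K$ is symmetric in the diagonal, so consider its half $\gamma_2\le\gamma_1$. Put $s_k=1-1/k$ for $k\ge1$.

The support function of each $N(a)$ is linear between consecutive directions $(1,s_k)$. In the direction $(1,s_k)$ it equals $\max(a_1,s_ka_2)$, because this function of $a$ is linear between adjacent roots. Moreover,
$$\int_{[0,1]^2}\max(a_1,sa_2)\,da=\frac12+\frac{s^2}6\qquad(0\le s\le1).$$
Hence the outer boundary of our half consists of segments of the lines
$$\gamma_1+s_k\gamma_2=\tfrac12+\tfrac16s_k^2 .$$
These are the tangents to the parabola $\gamma_1=\frac12-\frac32\gamma_2^2$ at the points $\gamma_2=s_k/3$.

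The part inside the parabola is
$$0\le\gamma_2\le\tfrac13,\qquad \gamma_2\le\gamma_1\le\tfrac12-\tfrac32\gamma_2^2 .$$
It has area $5/54$, and the integral of $\gamma_1+\gamma_2$ over it is $41/1080$.

The rest consists of the caps between the parabola and two consecutive tangents. Put $\varepsilon_k=s_{k+1}-s_k=1/(k(k+1))$. Direct integration shows that the $k$-th cap has area $\varepsilon_k^3/216$, and that the mean of $\gamma_1+\gamma_2$ over it is
$$\frac23-\frac{\varepsilon_k}6-\frac{\varepsilon_k^2}{30}.$$

Partial fractions give
$$\sum\varepsilon_k^3=10-\pi^2,\qquad \sum\varepsilon_k^4=\frac{\pi^4}{45}+\frac{10\pi^2}3-35,\qquad \sum\varepsilon_k^5=126-\frac{35\pi^2}3-\frac{\pi^4}9 .$$
Thus
$$\operatorname{area}\mathcal K=\frac5{27}+\frac{10-\pi^2}{108}=\frac{30-\pi^2}{108}.$$
By symmetry, $\int_{\mathcal K}\gamma_1$ is the integral of $\gamma_1+\gamma_2$ over our half. This equals
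$$\frac{41}{1080}+\frac{249-25\pi^2}{6480}=\frac{99-5\pi^2}{1296}.\qquad ∎$$

## References

- [Alu] P. Aluffi, *Characteristic classes of discriminants and enumerative geometry*, Comm. Algebra 26 (1998).
- [ASS] I. Assem, D. Simson, A. Skowroński, *Elements of the representation theory of associative algebras I*, Cambridge University Press, 2006.
- [BKK] J. I. Burgos Gil, J. Kramer, U. Kühn, *The singularities of the invariant metric on the Jacobi line bundle*, in Recent advances in Hodge theory, Cambridge University Press, 2016.
- [BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).
- [BM] S. Basu, R. Mukherjee, *Counting curves in a linear system with upto eight singular points*, arXiv:1909.00772.
- [Bri] M. Brion, *Groupe de Picard et nombres caractéristiques des variétés sphériques*, Duke Math. J. 58 (1989).
- [Car] F. Carlson, *Über Potenzreihen mit ganzzahligen Koeffizienten*, Math. Z. 9 (1921).
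- [Cas] E. Casas-Alvero, *Singularities of plane curves*, Cambridge University Press, 2000.
- [CC] P. Caldero, F. Chapoton, *Cluster algebras as Hall algebras of quiver representations*, Comment. Math. Helv. 81 (2006).
- [CMMM] M.-W. Cheung, T. Magee, T. Mandel, G. Muller, *Valuative independence and cluster theta reciprocity*, arXiv:2505.09585.
- [Dup] G. Dupont, *Generic variables in acyclic cluster algebras*, J. Pure Appl. Algebra 215 (2011).
- [DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).
- [Fei] J. Fei, *Combinatorics of F-polynomials*, arXiv:1909.10151.
- [GHK] M. Gross, P. Hacking, S. Keel, *Birational geometry of cluster algebras*, Algebr. Geom. 2 (2015).
- [GLS] C. Geiss, B. Leclerc, J. Schröer, *Generic bases for cluster algebras and the Chamber Ansatz*, J. Amer. Math. Soc. 25 (2012).
- [Kaz] M. Kazarian, *Multisingularities, cobordisms, and enumerative geometry*, Russian Math. Surveys 58 (2003).
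- [Ker06] D. Kerner, *Enumeration of singular algebraic curves*, Israel J. Math. 155 (2006); arXiv:math/0407358.
- [Ker08] D. Kerner, *Enumeration of uni-singular algebraic hypersurfaces*, Proc. London Math. Soc. 96 (2008).
- [LT] J. Li, Y.-J. Tzeng, *Universal polynomials for singular curves on surfaces*, Compos. Math. 150 (2014).
- [MS] E. Miller, B. Sturmfels, *Combinatorial commutative algebra*, Springer, 2005.
- [PK] A. Pukhlikov, A. Khovanskii, *Finitely additive measures of virtual polyhedra*, St. Petersburg Math. J. 4 (1993).
- [Rus] H. Russell, *Counting singular plane curves via Hilbert schemes*, Adv. Math. 179 (2003).
- [Sch] A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992).
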